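\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Gradient Flow and Type I Singularities of the Level Set Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo showed that if a mean-convex level set flow has only round and
$1$-cylindrical singularities, then its arrival time is $C^{2}$ near
a critical point exactly when it satisfies the \L ojasiewicz inequality
with exponent $\frac{1}{2}$ there, and exactly when the singular set is
locally a round point or a $C^{1}$ curve. We give a short proof, based
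on the retraction onto the singular set defined by the gradient flow.
The proof needs no restriction on the singularities.
\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}\label{introduction}

Let $\Omega\subset\R^{n}$, $n\geq2$, be the domain enclosed by a closed,
connected, smoothly embedded and strictly mean-convex hypersurface. The
mean curvature flow of $\partial\Omega$, continued through its
singularities as a level set flow, passes once through each point of
$\Omega$. The time $u(x)$ at which it reaches $x$ is the
\textbf{arrival time}. By Evans--Spruck \cite{ES} (see also \cite{CGG}),
$u$ is the unique viscosity solution of
\begin{equation}
-\left(\mathrm{I}-\frac{\nabla u}{|\nabla u|}\otimes
\frac{\nabla u}{|\nabla u|}\right)\cdot\nabla^{2}u=1\label{equation}
\end{equation}
that vanishes on $\partial\Omega$. A point is \textbf{regular} if $u$ is
smooth around it with nonzero gradient. The remaining points of $\Omega$
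form the \textbf{singular set} $\cS$.

White \cite{W2,W3} proved that every tangent flow at a singular point is,
after a rotation, the self-similar shrinking of
\[
\cC_{k}=S_{\sqrt{2(n-k-1)}}^{n-k-1}\times\R^{k}
\]
for some $k\in\{0,\dots,n-2\}$. We write $\cS_{k}$ for the set of singular
points modeled on $\cC_{k}$. They are called \textbf{round} if $k=0$ and
\textbf{$k$-cylindrical} if $k\geq1$. Colding and Minicozzi showed that
the tangent flow is unique \cite{CM1}. From this they obtained the
rectifiability of $\cS$ \cite{CM2} and the existence of $\nabla^{2}u$ at
every point \cite{CM3}. They went on to characterize the flows for which
$u$ is globally $C^{2}$ \cite{CM4}, and proved in \cite{CM5} that all
singular points of such flows have the following property.

\begin{defn}\label{type I}
A singular point $p$ is of \textbf{type I} if, for some $\beta>0$, the
\L ojasiewicz inequality
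\begin{equation}
|u-u(p)|^{\frac{1}{2}}\leq\beta|\nabla u|\label{Lojasiewicz}
\end{equation}
holds near $p$.\footnote{This terminology is that of \cite{G}. The level
sets have mean curvature $H=|\nabla u|^{-1}$, so \eqref{Lojasiewicz} reads
$H\leq\beta|t-u(p)|^{-1/2}$, on both sides of the singular time.}
\end{defn}

Guo \cite{G} localized these results and found a converse for flows with
$\cS=\cS_{0}\cup\cS_{1}$, such as $2$-convex flows. The purpose of this
paper is to give a simple proof of his theorem. The argument is the same
for every $k$, so we state it in that generality.

\begin{thm}\label{main theorem}
Let $p\in\cS_{k}$, where $0\leq k\leq n-2$. The following are equivalent:
\begin{enumerate}
\item $u$ is $C^{2}$ near $p$.
\item Near $p$, the set $\cS$ is a $C^{1}$ embedded
$k$-manifold.\footnote{As in \cite{G}, manifolds and curves have no
boundary.}
\item $p$ is of type I.
\item $\nabla^{2}u$ is continuous at $p$.
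\end{enumerate}
\end{thm}

\noindent At a round point the Hessian is invertible (see Theorem
\ref{regularity}), so the point is isolated in $\cS$ and (2) holds. The
cases $k=0,1$ therefore contain the main theorem of \cite{G}.

\begin{cor}[{\cite[Theorem 1.4]{G}}]\label{Guo}
Assume that $\cS=\cS_{0}\cup\cS_{1}$ and let $p\in\cS$. Then $u$ is $C^{2}$
near $p$ if and only if $\cS$ is a round point or a $C^{1}$ embedded curve
near $p$, if and only if \eqref{Lojasiewicz} holds near $p$ for some
$\beta>0$.
\end{cor}

The equivalence of (1), (2) and (4), and the fact that they imply (3), are
proved for all $k$ in \cite{G}, following \cite{CM4,CM5}. The difficulty
lies in deducing them from (3). Guo first excludes saddle points, using
Gaussian area estimates and the rapid clearing-out of \cite{CM2}. For
$k=1$ he then studies the path components of the superlevel sets of $u$.
This shows that a counterexample would have no singular points on one side
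of $p$, and an estimate for the length of gradient lines gives a
contradiction. Recently Fang, Han and Wang \cite{FHW} obtained a much finer
description of $1$-cylindrical points by a long asymptotic analysis. They
show, for instance, that near a nonisolated one the singular set is a real
analytic arc. We do not use their work. We know of no earlier proof that
(3) implies (1) for $k\geq2$.

Our proof keeps the length estimate but applies it to all gradient lines
at once. It yields a \emph{continuous} map $\pi$ from a neighborhood of
$p$ into $\cS$ with
\[
|\pi(x)-x|\leq2\beta\,|u(x)-u(p)|^{\frac{1}{2}}.
\]
On the axis of the tangent cylinder the right side is $o(|x-p|)$. Thus the
image of the axis is a set of singular points that crosses every nearby
plane orthogonal to the axis, and this forces the Hessian to be continuous.
Superlevel sets play no role, and saddle points are excluded by the first
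derivative test.

Retracting onto a critical set along the gradient flow is an idea of
\L ojasiewicz \cite{L}; see also \cite{K}, and \cite{BCR} for the exponent
$\frac{1}{2}$. That this exponent forces the critical set to be a manifold
is known for analytic functions \cite{F} and at minima of $C^{2}$ functions
\cite{RB}. Those results do not apply here, since $C^{2}$ regularity is
what has to be proved.

In Section \ref{Hessian} we state the two general theorems on mean-convex
flows that we use, both of which are also used in \cite{G}. We then relate
the continuity of the Hessian to the singular set. In Section
\ref{gradient flow} we construct $\pi$ and prove all the implications of
Theorem \ref{main theorem}. No result of \cite{G} is assumed.

\section{Singular Set and Hessian Continuity}\label{Hessian}

This section gives a sufficient condition (Proposition \ref{criterion})
and a necessary condition (Proposition \ref{graph}) for $\nabla^{2}u$ to
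be continuous at a singular point. We begin with the background results.
The first is from \cite{CM3}.

\begin{thm}\label{regularity}
The function $u$ is $C^{1,1}$ and twice differentiable at every point of
$\Omega$, and $\cS=\{\nabla u=0\}$. At $q\in\cS_{k}$, the Hessian is
$\frac{-1}{n-k-1}$ times the orthogonal projection whose kernel is the
axis of the tangent cylinder at $q$.
\end{thm}

For $q\in\cS$ and $r>0$ consider the rescaling
\[
u_{q,r}(x)=\frac{u(q+rx)-u(q)}{r^{2}},
\]
which again solves \eqref{equation}. Part (a) of the next theorem is the
standard stratification of the singular set; see \cite{W1} and
\cite[Section 4]{CM2}. Part (b) is the locally uniform version of the
uniqueness of tangent flows, and is the corollary that ends
\cite[Section 3]{CM2}.\footnote{These references work with the space-time
singular set $\{(x,u(x)):x\in\cS\}$ and the parabolic distance. Its
projection onto $\cS$ is a $1$-Lipschitz homeomorphism, so the statements
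carry over.}

\begin{thm}\label{structure}
Let $0\leq k\leq n-2$.
\begin{enumerate}
\item[(a)] The set $\cS_{k}\cup\dots\cup\cS_{n-2}$ is compact, and
$\cS_{0}\cup\dots\cup\cS_{k}$ has Hausdorff dimension at most $k$.
\item[(b)] Given $p\in\cS_{k}$ and $\eta\in(0,1)$, there is $\rho>0$ with
the following property. For each $q\in\cS_{k}\cap B_{\rho}(p)$ there is a
cylinder $\cC(q)$, congruent to $\cC_{k}$, such that for all
$r\in(0,\rho]$ the set $\{u_{q,r}=-1\}$ is, in $B_{1/\eta}$, a graph over
$\cC(q)$ with $C^{1}$ norm at most $\eta$.
\end{enumerate}
\end{thm}

\noindent From (b) we need only that $\cC(q)$ does not depend on $r$, and
that a point of either set lying in $B_{1/\eta-1}$ is within $\eta$ of the
other set.

Equation \eqref{equation} is unchanged by rigid motions and by adding
constants. So we assume from now on that the point under study is
$0\in\cS_{k}$, that $u(0)=0$, and that the tangent cylinder there is
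$\cC_{k}$. Put
\[
m=n-k-1,\qquad x=(y,z)\in\R^{m+1}\times\R^{k},\qquad
w(y,z)=-\frac{|y|^{2}}{2m}.
\]
When $k=0$ the variable $z$ ranges over $\R^{0}=\{0\}$. We have
$\cC_{k}=\{w=-1\}$, and Theorem \ref{regularity} gives
$\nabla^{2}u(0)=\nabla^{2}w$ and
\begin{equation}
u(x)=w(x)+o(|x|^{2}).\label{Taylor}
\end{equation}
We let $L$ be a Lipschitz constant for $\nabla u$ on a ball about $0$.

\subsection{Rescaling at Nearby Points}

By \eqref{Taylor}, $u_{0,r}\to w$ locally uniformly as $r\to0$. Theorem
\ref{structure}(b) allows the center to move within $\cS_{k}$.

\begin{lem}\label{rescaling}
As $(q,r)\to(0,0)$ with $q\in\cS_{k}$ and $r>0$, we have $u_{q,r}\to w$ in
$C_{loc}^{1}(\R^{n})$ and smoothly on compact subsets of $\{y\neq0\}$.
Moreover, $\nabla^{2}u(q)\to\nabla^{2}u(0)$.
\end{lem}

\begin{proof}
Set $s=r+|q|^{1/2}$. Then $s\to0$ and $q/s\to0$, so
\[
u_{q,s}=u_{0,s}(\,\cdot+q/s)-u_{0,s}(q/s)\to w
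\]
locally uniformly. Fix $x\in\cC_{k}$, and $\eta\in(0,\frac{1}{3})$ with
$|x|+2<1/\eta$. The function $w+1$ changes sign at $x$, so eventually
$\{u_{q,s}=-1\}$ passes within $\eta$ of $x$. By Theorem
\ref{structure}(b) at scale $s$, the cylinder $\cC(q)$ passes within
$2\eta$ of $x$. By the same theorem at scale $r$, the set
$\{u_{q,r}=-1\}$ passes within $3\eta$ of $x$. Since
$|\nabla u_{q,r}(\xi)|\leq L|\xi|$ and $\eta$ is arbitrarily small,
$u_{q,r}(x)\to-1$. Hence for every $\lambda>0$,
\[
u_{q,r}(\lambda x)=\lambda^{2}u_{q,\lambda r}(x)\to-\lambda^{2}
=w(\lambda x).
\]
So $u_{q,r}\to w$ pointwise on the dense set $\{y\neq0\}$. The functions
$u_{q,r}$ are locally uniformly bounded in $C^{1,1}$, and the convergence
in $C_{loc}^{1}(\R^{n})$ follows from the Arzel\`a--Ascoli theorem. It
also follows that
\[
\tfrac{1}{2}\nabla^{2}u(q)\cdot(\xi\otimes\xi)=\lim_{r\to0}u_{q,r}(\xi)
\]
tends to $w(\xi)$ as $q\to0$, for every $\xi\in\R^{n}$. That is,
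$\nabla^{2}u(q)\to\nabla^{2}u(0)$.

The smooth convergence is standard parabolic regularity. Near a point with
$y\neq0$, some partial derivative of $w$, say $\partial_{1}w$, is bounded
away from zero. Eventually the same is true of $\partial_{1}u_{q,r}$. Then
$u_{q,r}$ is smooth there, and $u_{q,r}(h(x',t),x')=t$ defines a smooth
function $h$ on a fixed open set. It has uniformly bounded gradient and
its graphs move by mean curvature. By the interior estimates of \cite{EH},
a gradient bound for such a graph bounds all its higher derivatives on
compact subsets. As $|\partial_{t}h|=|\partial_{1}u_{q,r}|^{-1}$ is
bounded below, all derivatives of $u_{q,r}$ are uniformly bounded near the
given point.
\end{proof}

\subsection{Transverse Slices}

Whether the Hessian is continuous at $0$ depends on whether $\cS$ meets all
the nearby slices $\{z=\mathrm{const}\}$. This viewpoint comes from
\cite{CM4} and \cite[Theorem 2.10]{G}. The point of the next proposition
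is that it asks for no regularity of $\cS$: the map $\gamma$ need not be
injective, nor differentiable away from $0$.

\begin{prop}\label{criterion}
Suppose that there is a continuous map $\gamma$ from a neighborhood of $0$
in $\R^{k}$ into $\cS$ with $\gamma(0)=0$ and
\begin{equation}
\gamma(z)=(0,z)+o(|z|).\label{tangent map}
\end{equation}
Then $\nabla^{2}u$ is continuous at $0$.
\end{prop}

\begin{proof}
Let $P(y,z)=z$. Choose $\delta>0$ such that
$|\gamma(\zeta)-(0,\zeta)|\leq\frac{1}{2}|\zeta|$ for
$|\zeta|\leq2\delta$. By Theorem \ref{structure}(a) we may assume that
$\bar{B}_{3\delta}$ misses $\cS_{j}$ for all $j>k$, and then
$\cS_{k}\cap\bar{B}_{3\delta}$ is compact. We claim that
\begin{equation}
\text{if }|z|<\delta,\text{ there is }q\in\cS_{k}\text{ with }
P(q)=z\text{ and }|q|\leq3|z|.\label{slices}
\end{equation}
This is trivial for $k=0$, so let $k\geq1$. The continuous map
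$\zeta\mapsto z+\zeta-P(\gamma(\zeta))$ sends the ball
$\{|\zeta|\leq2|z|\}$ into itself. By Brouwer's theorem it has a fixed
point $\zeta$, and $q=\gamma(\zeta)\in\cS$ satisfies $P(q)=z$ and
$|q|\leq3|z|$. This point belongs to $\cS_{k}$ unless $z$ lies in
$P(\cS_{0}\cup\dots\cup\cS_{k-1})$, a set of dimension at most
$k-1$.\footnote{For Corollary \ref{Guo} only $k=1$ is needed. Brouwer's
theorem is then the intermediate value theorem, and the exceptional set is
countable because round points are isolated.} So \eqref{slices} holds for
a dense set of $z$. By the compactness of $\cS_{k}\cap\bar{B}_{3\delta}$
it holds for all $|z|<\delta$.

Now let $x=(y,z)\to0$. Take $q$ from \eqref{slices} and put $r=|x-q|$, so
that $(q,r)\to(0,0)$. If $r=0$, then $\nabla^{2}u(x)=\nabla^{2}u(q)$. If
$r>0$, then
\[
\nabla^{2}u(x)=\nabla^{2}u_{q,r}\left(\frac{x-q}{r}\right),
\]
and $\frac{x-q}{r}$ lies in the compact set $\{|y|=1,\,z=0\}$. In both
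cases Lemma \ref{rescaling} gives
$\nabla^{2}u(x)\to\nabla^{2}w=\nabla^{2}u(0)$.
\end{proof}

In the other direction only the equation and Theorem \ref{regularity} are
needed. The computation that opens the proof is taken from \cite{CM4}.

\begin{prop}\label{graph}
Suppose that $\nabla^{2}u$ is continuous at $0$. Then near $0$ the set
$\cS$ is a Lipschitz graph $y=\psi(z)$ over a ball in $\R^{k}$, and
\begin{equation}
|y-\psi(z)|\leq2m\,|\nabla u(y,z)|.\label{distance}
\end{equation}
If $u$ is $C^{2}$ near $0$, then $\psi$ is $C^{1}$ near $0$.
\end{prop}

\begin{proof}
At regular points write $\nabla u/|\nabla u|=(N_{y},N_{z})$. As such a
point tends to $0$, we have $\nabla^{2}u=\nabla^{2}w+o(1)$, and
\eqref{equation} becomes
\[
1=\frac{m+1-|N_{y}|^{2}}{m}+o(1).
\]
Thus $|N_{y}|\to1$. So there is $\delta>0$ such that on
$\{|y|\leq\delta,\,|z|\leq\delta\}$,
\[
\cS=\{\nabla_{y}u=0\}\qquad\text{and}\qquad
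\nabla_{y}^{2}u\leq-\frac{1}{2m}\mathrm{I}.
\]
The strictly concave function $u(\cdot,0)$ has its maximum at $y=0$. By
continuity, $u(0,z)>\max_{|y|=\delta}u(y,z)$ for all small $z$. Hence
$u(\cdot,z)$ has exactly one critical point $\psi(z)$ in $\{|y|<\delta\}$,
and near $0$ the set $\cS$ is the graph of $\psi$. The bound on
$\nabla_{y}^{2}u$ and the mean value theorem give \eqref{distance} for
$|y|\leq\delta$. In particular,
\[
|\psi(z')-\psi(z)|\leq2m\,|\nabla u(\psi(z'),z)|\leq2mL\,|z'-z|,
\]
because $\nabla u(\psi(z'),z')=0$. The last assertion is the implicit
function theorem for the equation $\nabla_{y}u=0$.
\end{proof}

\section{Type I Points and Gradient Flow}\label{gradient flow}

In this section we connect the type I condition with the results of
Section \ref{Hessian} and prove Theorem \ref{main theorem}. Its necessity
(cf. \cite{CM5} and \cite[Proposition 3.2]{G}) is now immediate.

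\begin{prop}\label{necessity}
If $\nabla^{2}u$ is continuous at $0$, then $0$ is of type I.
\end{prop}

\begin{proof}
The gradient of $u$ vanishes along the Lipschitz graph of Proposition
\ref{graph}, so $u=u(0)=0$ on that graph. By Taylor's theorem and
\eqref{distance},
\[
|u(y,z)|\leq\frac{L}{2}|y-\psi(z)|^{2}\leq2m^{2}L\,|\nabla u(y,z)|^{2}.
\qedhere
\]
\end{proof}

Sufficiency takes two steps. Neither uses equation \eqref{equation}
directly; they rely only on \eqref{Taylor} and the Lipschitz continuity of
$\nabla u$.

\subsection{Local Maximum}

The following statement is \cite[Theorem 3.8]{G}.

\begin{lem}\label{local maximum}
If $0$ is of type I, then $u\leq0$ near $0$.
\end{lem}

\begin{proof}
Let $c=1/(4\beta^{2})$. Since $w\leq0$, by \eqref{Taylor} there is $R>0$
such that both $u\leq cR^{2}$ and \eqref{Lojasiewicz} hold on
$\bar{B}_{2R}$. Suppose that $u(a)>0$ for some $a\in B_{R}$. The function
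$u(x)-c|x-a|^{2}$ is positive at $a$ and nonpositive on $\partial B_{2R}$,
so it has a positive maximum at some $x\in B_{2R}$. There
$\nabla u(x)=2c(x-a)$, and we reach the contradiction
\[
c|x-a|^{2}<u(x)\leq\beta^{2}|\nabla u(x)|^{2}=c|x-a|^{2}.\qedhere
\]
\end{proof}

\subsection{Retraction onto the Singular Set}

We now run \L ojasiewicz's argument \cite{L}. The bound on the length of a
single gradient line appears in \cite{CM5} and
\cite[Proposition 3.20]{G}. What we need in addition is that the endpoint
depends continuously on the starting point.

\begin{prop}\label{retraction}
If $0$ is of type I, there are a neighborhood $U$ of $0$ and a continuous
map $\pi:U\to\cS$ such that
\begin{equation}
|\pi(x)-x|\leq2\beta\,|u(x)|^{\frac{1}{2}}\qquad\text{for all }x\in U.
\label{displacement}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{local maximum} there is a ball $B_{R}$ on which $u\leq0$ and
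$f:=\sqrt{-u}\leq\beta|\nabla u|$. In this ball $\cS=\{f=0\}$, since the
zeros of $f$ are maximum points of $u$. Let $\Phi_{t}$ be the flow of the
Lipschitz vector field $\nabla u$, and let
\[
U=\{x\in B_{R}:|x|+2\beta f(x)<R\}.
\]
Take $x\in U\setminus\cS$. By uniqueness for ODEs, $\Phi_{t}(x)$ never
meets $\cS$. As long as this trajectory stays in $B_{R}$, we have along it
\[
-\frac{df}{dt}=\frac{|\nabla u|^{2}}{2f}\geq\frac{|\nabla u|}{2\beta}
\geq\frac{f}{2\beta^{2}}.
\]
Its speed is $|\nabla u|$, so by the first inequality its length after time
$t$ is at most $2\beta f(\Phi_{t}(x))$. In particular it remains in the
closed ball of radius $|x|+2\beta f(x)<R$ and exists for all $t\geq0$. The
second inequality gives $f(\Phi_{t}(x))\leq e^{-t/(2\beta^{2})}f(x)$.
Therefore
\begin{equation}
|\Phi_{t'}(x)-\Phi_{t}(x)|\leq2\beta\,e^{-t/(2\beta^{2})}f(x)
\qquad\text{for }0\leq t\leq t'.\label{Cauchy}
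\end{equation}
This also holds for $x\in U\cap\cS$, as such points do not move. So the
continuous maps $\Phi_{t}$ converge uniformly on $U$, as $t\to\infty$, to
a continuous map $\pi:U\to B_{R}$. Since $f\circ\pi=0$, its image lies in
$\cS$. Taking $t=0$ and $t'\to\infty$ in \eqref{Cauchy} gives
\eqref{displacement}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
We normalize so that $p=0$, as in Section \ref{Hessian}.

$(1)\Rightarrow(2)$. This is Proposition \ref{graph}.

$(2)\Rightarrow(4)$. Differentiating $\nabla u=0$ along curves in $\cS$
shows that $T_{0}\cS$ is contained in
$\ker\nabla^{2}u(0)=\{0\}\times\R^{k}$. Both spaces have dimension $k$, so
they agree. Hence $\cS$ is locally a $C^{1}$ graph $y=\psi(z)$ with
$\psi(z)=o(|z|)$, and Proposition \ref{criterion} applies to
$\gamma(z)=(\psi(z),z)$.

$(4)\Rightarrow(3)$. This is Proposition \ref{necessity}.

$(3)\Rightarrow(1)$. Let $\gamma(z)=\pi(0,z)$, with $\pi$ from Proposition
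\ref{retraction}. By \eqref{displacement} and \eqref{Taylor},
\[
|\gamma(z)-(0,z)|\leq2\beta\,|u(0,z)|^{\frac{1}{2}}=o(|z|),
\]
so $\nabla^{2}u$ is continuous at $0$ by Proposition \ref{criterion}. We
have thus shown that $\nabla^{2}u$ is continuous at every type I point,
whatever its $k$. Now let $V$ be an open neighborhood of $p$ on which
\eqref{Lojasiewicz} holds. At a singular point $p'\in V$, this inequality
forces $u(p')=u(p)$, so $p'$ is also of type I. Hence $\nabla^{2}u$ is
continuous at every point of $V\cap\cS$. As $u$ is smooth on
$V\setminus\cS$, we conclude that $u\in C^{2}(V)$.
\end{proof}

\end{document}
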